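\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\bk}{\overline{\mathbf{k}}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
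\DeclareMathOperator{\car}{char}

\title[Finite maximal algebraic subgroups of the Cremona group]{Finite maximal algebraic subgroups of the plane Cremona group over a perfect field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to conjugacy all maximal algebraic subgroups, the finite ones included, of the plane Cremona group over any perfect field. The classification holds for the group of birational maps of any geometrically rational surface. It contains a family of finite groups, governed by a quaternion algebra, that has no counterpart over $\C$ or $\R$. We show that this family occurs in the plane Cremona group over every number field and every finite field of odd characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\k$ be a perfect field and $S$ a geometrically rational surface over $\k$. An algebraic group acting faithfully and birationally on $S$ is called an \emph{algebraic subgroup} of $\Bir_\k(S)$. It is \emph{maximal} if no other algebraic subgroup contains it. The main example is $S=\p^2$, for which $\Bir_\k(S)$ is the plane Cremona group.

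Blanc classified the maximal algebraic subgroups of $\Bir_\C(\p^2)$ in \cite{Blanc}, and Fong treated ruled surfaces over algebraically closed fields in \cite{Fong}. Over non-closed fields, the infinite maximal subgroups were studied by Robayo and Zimmermann over $\R$ \cite{RZ} and by Schneider and Zimmermann over perfect fields \cite{SZ}. Both articles leave the finite groups aside. For other results on finite groups of birational maps of surfaces we refer to \cite{BlancCyclic,CTZ,DI,Serre,STV}. In this article we determine all maximal algebraic subgroups of $\Bir_\k(S)$, for every $S$ and in every characteristic.

Let us explain what changes when the group is finite. An infinite maximal subgroup stays maximal over the algebraic closure $\bk$, so it is a form of a group known from the geometric classification. For finite groups this is false. Suppose that a finite group preserves a conic fibration, and that the kernel of its action on the base has order $2$. Over $\bk$ the group can always be enlarged by a second involution of the fibres. Over $\k$ we find an obstruction to this in the Brauer group of a curve, and it produces new maximal subgroups.

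\smallskip

We write $\Gamma=\Gal(\bk/\k)$, and $\hG=G(\bk)\rtimes\Gamma$ for an algebraic group $G$. For a conic fibration $\pi\colon X\to B$, we denote by $\Aut(X,\pi)$ the algebraic group of automorphisms preserving $\pi$, and by $N(X)$ the group of automorphisms of $X_{\bk}$ over $B_{\bk}$. We use two notions from \cite{Blanc}. The fibration is \emph{exceptional} if $X_{\bk}$ is the blow-up of $\F_n$, $n\geq1$, in $2n$ points of a section disjoint from the negative section. It is a \emph{$(\Z/2)^2$-conic fibration} if $N(X)\simeq(\Z/2)^2$ and each of the three involutions fixes an irreducible double cover of $B_{\bk}$.

The new family is described by binary quadratic forms.

\begin{defi}\label{def:triple}
Suppose that $\car(\k)\neq2$. A \emph{triple} $(B,G,q)$ consists of
\begin{itemize}
\item a smooth projective curve $B$ of genus $0$, for which we write $F=\bk(B)$;
\item a finite algebraic group $G$ acting on $B$ with kernel $\langle\tau\rangle$ of order $2$;
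\item a $\hG$-invariant element $q\in\Sym^2W$ whose discriminant is not a square in $F$, where $W=Fy\oplus Fz$ carries a continuous semi-linear $\hG$-action in which $\tau$ acts by $-1$.
\end{itemize}
The triple is \emph{primitive} if there is no decomposition $W=F\ell_1\oplus F\ell_2$ whose summands are permuted by $\hG$ and such that $q\in F\ell_1^2+F\ell_2^2$. It is \emph{saturated} if the actions on $B$ and $W$ do not extend to a triple $(B,G',q)$ with $G\subsetneq G'$.
\end{defi}

The group $\hG$ acts on the conic $w^2=q(y,z)$ over $F$, fixing $w$. This conic is therefore the generic fibre of $X_{\bk}\to B_{\bk}$ for a conic fibration $X/B$ that is a $G$-Mori fibre space. We call $X$ a \emph{model} of the triple.

\begin{thm}\label{thm:1}
Let $\k$ be a perfect field and $S$ a geometrically rational surface over $\k$. An algebraic subgroup of $\Bir_\k(S)$ is maximal if and only if a birational map $S\rat X$ conjugates it to one of the following groups $G$.
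\begin{enumerate}
\item\label{1:dp} $G=\Aut(X)$, where $X$ is a del Pezzo surface and one of the following holds:
  \begin{enumerate}
  \item\label{1:big} $X_{\bk}$ is $\p^2$, $\p^1\times\p^1$ or the del Pezzo surface of degree $6$;
  \item\label{1:45} $K_X^2\in\{4,5\}$ and $\car(\k)\neq2$;
  \item\label{1:3} $K_X^2=3$, $\rk\NS(X_{\bk})^{\hG}=1$, and there is no $\hG$-invariant set of one or two points whose blow-up is a del Pezzo surface;
  \item\label{1:12} $K_X^2\in\{1,2\}$.
  \end{enumerate}
\item\label{1:inf} $G=\Aut(X,\pi)$, where $X_{\bk}\simeq\F_n$ with $n\geq2$, or $\pi$ is an exceptional conic fibration with at least four singular geometric fibres.
\item\label{1:klein} $\car(\k)\neq2$ and $G=\Aut(X,\pi)$, where $\pi$ is a $(\Z/2)^2$-conic fibration and $X$ is not a del Pezzo surface.
\item\label{1:quat} $\car(\k)\neq2$ and $X$ is a model, with at least seven singular geometric fibres, of a primitive saturated triple $(B,G,q)$.
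\end{enumerate}
The groups in (\ref{1:big}) and (\ref{1:inf}) are infinite and all others are finite.
\end{thm}

We call the groups in (\ref{1:quat}) \emph{quaternionic}, for the following reason. Let $K=F^{\hG}$. Then $D=\End_F(W)^{\hG}$ is a quaternion algebra over $K$, the form $q$ can be viewed as a pure quaternion, and the triple is primitive if and only if
\[
D\not\simeq(q^2,\chi)\qquad\text{for all }\chi\in K^*\cap F^{*2},
\]
see Lemma~\ref{lem:primitive}. The other two conditions in (\ref{1:quat}) are mild. Let $\Delta\subset B(\bk)$ be the branch locus of the curve fixed by $\tau$. The triple is saturated as soon as $G/\langle\tau\rangle$ is the full stabiliser of $\Delta$, and a model has at least $|\Delta|$ singular geometric fibres.

The next theorem gives the conjugacy classes. Recall that a $G$-Mori fibre space is \emph{$G$-birationally superrigid} if all $G$-equivariant birational maps from it to $G$-Mori fibre spaces are isomorphisms of Mori fibre spaces. Over $\C$, every maximal algebraic subgroup acts on such a space \cite[Th\'eor\`eme 1]{Blanc}. The quaternionic groups do not.

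\begin{thm}\label{thm:2}
Let $G$ and $X$ be as in Theorem~\ref{thm:1}.
\begin{enumerate}
\item In the families (\ref{1:dp})--(\ref{1:klein}), $X$ is $G$-birationally superrigid. The conjugacy classes are parametrised by the isomorphism classes of the listed del Pezzo surfaces and conic fibrations that are birational to $S$.
\item In family (\ref{1:quat}), $X$ is not $G$-birationally superrigid, but every $G$-equivariant birational map to a $G$-Mori fibre space preserves the fibration. The conjugacy classes are parametrised by the isomorphism classes of the listed triples whose models are birational to $S$.
\end{enumerate}
Groups from different families are not conjugate.
\end{thm}

\begin{cor}\label{cor:1}
Let $G$ be a maximal algebraic subgroup of $\Bir_\k(S)$.
\begin{enumerate}
\item If $G$ is neither in (\ref{1:3}) nor in (\ref{1:quat}), it remains maximal over every algebraic extension of $\k$. If $G$ is quaternionic, it is not maximal over $\bk$.
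\item If $\car(\k)=2$ and $G$ is finite, it is conjugate to the automorphism group of a del Pezzo surface of degree at most $3$.
\end{enumerate}
\end{cor}

It is not evident that a quaternionic group can act on a surface that is rational over $\k$. We show that this happens over most fields. A field is \emph{Euclidean} if it has an ordering whose positive elements are all squares.

\begin{thm}\label{thm:3}
Let $\k$ be a perfect field with $\car(\k)\neq2$.
\begin{enumerate}
\item\label{3:1} If $\k$ is neither quadratically closed nor Euclidean, then $\Bir_\k(\p^2)$ contains quaternionic maximal algebraic subgroups for which the curve fixed by $\tau$ has arbitrarily large genus.
\item\label{3:2} If $\k=\bk$ or $\k=\R$, there are no primitive triples.
\end{enumerate}
\end{thm}

The geometric types in (\ref{1:dp})--(\ref{1:klein}), and the strategy of proving maximality through superrigidity, are due to Blanc. The infinite groups for $S=\p^2$ are the subject of \cite{SZ}, and we include them only to make the statement complete (see however Remark~\ref{rmk:SZ}). Our contribution is the finite case, and mainly family (\ref{1:quat}). We do not solve the larger problem raised in \cite{SZ} of classifying all finite algebraic subgroups, maximal or not, up to conjugacy.

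\section{Surfaces and equivariant Mori fibre spaces}

\subsection{Algebraic subgroups}

Surfaces are smooth, projective and geometrically rational. Surfaces, groups and maps are defined over $\k$ unless we say otherwise, while points, curves and fibres are geometric. Algebraic groups are smooth, and automorphism groups carry their reduced structure. For the definition of a birational action we refer to \cite[Definition 2.1]{SZ}.

We identify an algebraic subgroup $G$ of $\Bir_\k(S)$ with the $\Gamma$-invariant subgroup $G(\bk)$ of $\Bir(S_{\bk})$. Every finite $\Gamma$-invariant subgroup of $\Bir(S_{\bk})$ arises in this way. The groups $\Aut(X)$, for a del Pezzo surface $X$, and $\Aut(X,\pi)$, for a conic fibration $\pi$, are algebraic \cite[Lemma 2.14]{SZ}.

A \emph{$G$-Mori fibre space} is a surface $X$ on which $G$ acts by automorphisms, with an equivariant morphism $X\to B$, such that
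\begin{itemize}
\item either $B$ is a point, $X$ is a del Pezzo surface and $\rk\NS(X_{\bk})^{\hG}=1$,
\item or $X/B$ is a conic fibration and the two components of each singular fibre are exchanged by some element of $\hG$.
\end{itemize}
An \emph{elementary transformation} of a conic fibration blows up a finite $\hG$-orbit whose points lie in distinct smooth fibres, and contracts the strict transforms of these fibres. It does not change the number of singular fibres.

We use regularisation, the equivariant Minimal Model Program and the equivariant Sarkisov program in the following form.

\begin{prop}[{\cite{Isk79,Isk96}, \cite[Proposition 2.3, Remark 2.12, Theorem 7.2, Remark 7.3]{SZ}}]\label{prop:mmp}
Let $G$ be an algebraic subgroup of $\Bir_\k(S)$.
\begin{enumerate}
\item The group $G$ acts by automorphisms on a surface birational to $S$. Any such surface has an equivariant birational morphism to a $G$-Mori fibre space. If the surface has an equivariant fibration in curves of genus $0$, the morphism can be chosen to preserve it.
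\item An equivariant birational map between $G$-Mori fibre spaces is a composition of isomorphisms of Mori fibre spaces and of links. A link is either an elementary transformation, or its source and target are del Pezzo surfaces, equivariantly dominated by a del Pezzo surface $Y$ with $\rk\NS(Y_{\bk})^{\hG}=2$.
\end{enumerate}
\end{prop}

\subsection{Overgroups}

By a \emph{del Pezzo blow-up} of $X$ we mean the blow-up of a non-empty $\hG$-invariant finite set that is a del Pezzo surface.

\begin{lem}\label{lem:over}
Let $X/B$ be a $G$-Mori fibre space and let $G'\supseteq G$ be an algebraic subgroup of $\Bir_\k(X)$.
\begin{enumerate}
\item\label{over:1} If $B$ is a point and $X$ has no del Pezzo blow-up, then $X$ is $G$-birationally superrigid and $G'\subseteq\Aut(X)$.
\item\label{over:2} Suppose that $B$ is a curve, and that neither $X$ nor any surface obtained from it by elementary transformations is a del Pezzo surface. Then every equivariant birational map to a $G$-Mori fibre space is, up to isomorphism, a composition of elementary transformations. Moreover, $G'$ acts on a conic fibration $X'/B$ that has a $G$-equivariant birational morphism over $B$ to one of these surfaces.
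\item\label{over:3} If $B$ is a curve, $X$ is not a del Pezzo surface and $X$ has no elementary transformation, then $X$ is $G$-birationally superrigid and $G'\subseteq\Aut(X,\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
The claims on birational maps follow from Proposition~\ref{prop:mmp}(2). Let $X'/B'$ be a $G'$-Mori fibre space that is equivariantly birational to $X$.

(\ref{over:1}) If $B'$ were a curve, then $X'$ would dominate a $G$-Mori fibre space over $B'$, contradicting superrigidity. So $X'$ is a del Pezzo surface. It dominates a $G$-Mori fibre space, which is $X$ by superrigidity. Since $X$ has no del Pezzo blow-up, $X'=X$.

(\ref{over:2}) If $B'$ were a point, then $X'$ would dominate a $G$-Mori fibre space whose total space is a del Pezzo surface, which is excluded. So $B'$ is a curve, and $X'$ dominates a $G$-Mori fibre space over $B'$. The latter is obtained from $X$ by elementary transformations.

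(\ref{over:3}) By (\ref{over:2}), $X'$ is the blow-up of an invariant set of points in distinct smooth fibres of $X$. Any orbit in this set would define an elementary transformation, so $X'=X$.
\end{proof}

\section{The del Pezzo cases}\label{sec:dp}

Let $X$ be a del Pezzo surface. The following facts hold in every characteristic, see \cite[Chapter 8]{Dolgachev}, \cite[\S1.2, \S3]{DD} and \cite{DM}. The group $\Aut(X)$ is finite if and only if $K_X^2\leq5$.
\begin{itemize}
\item If $K_X^2=6$, then $\Aut(X_{\bk})$ is transitive on the six $(-1)$-curves and on their complement.
\item If $K_X^2=5$, then $X_{\bk}\simeq\overline{M}_{0,5}$ and $\Aut(X_{\bk})=\mathfrak S_5$ permutes the marked points. The ten $(-1)$-curves form the boundary, and the five conic fibrations are the forgetful maps.
\item If $K_X^2=4$, then $\Aut(X_{\bk})$ contains a group $(\Z/2)^4$ that is transitive on the sixteen $(-1)$-curves. In characteristic $2$ the surface has a canonical point, which is fixed by all automorphisms and by $\Gamma$.
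\item If $K_X^2\leq2$, the Geiser or Bertini involution acts by $-1$ on $K_X^\perp\subset\NS(X_{\bk})$.
\end{itemize}
In each of these cases $\rk\NS(X_{\bk})^{\Aut(X_{\bk})}=1$.

\begin{lem}\label{lem:dp}
Let $X$ be as in Theorem~\ref{thm:1}(\ref{1:dp}) and $G=\Aut(X)$. Then $X$ is a $G$-Mori fibre space over a point and has no del Pezzo blow-up. If $K_X^2=4$, all orbits of $G(\bk)$ have at least four points.
\end{lem}

\begin{proof}
The invariant rank is $1$ in all cases. A del Pezzo blow-up is centred at fewer than $K_X^2$ points, none of which is on a $(-1)$-curve. There is nothing to prove in degrees $1$ and $3$. In case (\ref{1:big}) there is no finite orbit outside the $(-1)$-curves.

Let $K_X^2=5$. An orbit with at most four points is fixed pointwise by $\mathfrak A_5$. The kernel of the action of a finite group on the tangent plane at a fixed point is trivial in characteristic $0$ and a $p$-group in characteristic $p$. Hence $\mathfrak A_5$ would embed in $\SL_2(\bk)$, which has only one involution because $\car(\k)\neq2$.

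Let $K_X^2=4$. The stabiliser of a point in $(\Z/2)^4$ acts faithfully on the tangent plane, so it has order at most $4$.

Let $K_X^2=2$. The blown-up point is fixed by the Geiser involution, so the anticanonical double cover is ramified there. Some anticanonical curve is therefore singular at this point, and its strict transform has non-positive anticanonical degree.
\end{proof}

\begin{lem}\label{lem:dp2}
Let $\car(\k)=2$, let $X$ be a del Pezzo surface and $G=\Aut(X)$.
\begin{enumerate}
\item\label{dp2:5} If $K_X^2=5$, then $G$ is not maximal.
\item\label{dp2:4} If $K_X^2=4$, then $G$ acts on a conic fibration birational to $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{dp2:5}) The five points of $\p^1$ over the field with four elements have stabiliser $\mathfrak A_5$ in $\PGL_2(\bk)$. Their orderings thus define two points of $M_{0,5}$, and this pair is $\hG$-invariant. The Frobenius map induces a transposition of the five points, so each forgetful map sends the two points of $M_{0,5}$ to the two primitive cube roots of unity. They are therefore neither on a $(-1)$-curve nor on a common conic, and their blow-up is a smooth cubic surface. The five lines meeting both exceptional curves are pairwise disjoint. Contracting them conjugates $G$ into the infinite automorphism group of a del Pezzo surface of degree $8$.

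(\ref{dp2:4}) The canonical point is not on a $(-1)$-curve, since otherwise it would lie on all sixteen. Its blow-up is a cubic surface with an invariant line, and the projection from this line is an equivariant conic fibration.
\end{proof}

\section{The conic fibration cases}\label{sec:cb}

Let $\pi\colon X\to B$ be a conic fibration and $F=\bk(B)$. By Tsen's theorem we can view $N(X)$ as a subgroup of $\PGL_2(F)$. Let $N_0(X)\subseteq N(X)$ be the subgroup preserving every component of every fibre. The quotient $N(X)/N_0(X)$ is an elementary abelian $2$-group.

\subsection{Exceptional conic fibrations}

If $\pi$ is exceptional, then $N_0(X)\simeq\bk^*$ fixes the two negative sections and no other point of a smooth fibre, and an involution in $N(X)$ exchanges the two sections \cite[Lemma 5.4]{SZ}. The following is a variant of \cite[Lemme 4.3.5]{Blanc}.

\begin{lem}\label{lem:exc}
Let $G=\Aut(X,\pi)$ and suppose that an element of $\hG$ exchanges the components of a singular fibre. If $N_0(X)\neq\{1\}$, then $\pi$ is exceptional.
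\end{lem}

\begin{proof}
As there is a singular fibre, $X_{\bk}$ dominates some $\F_m$ with $m\geq1$. So it has a section $s_1$ with $s_1^2=-n<0$. Its image $s_2$ under the given element is another section with $s_2^2=-n$.

A non-trivial $\alpha\in N_0(X)$ acts trivially on $\NS(X_{\bk})$, so it fixes $s_1$ and $s_2$. It is therefore diagonalisable over $F$, and it acts on the normal bundle of $s_1$ by a constant different from $1$. Hence $s_1$ is a connected component of the fixed locus of $\alpha$, and $s_1\cap s_2=\emptyset$.

Let $E$ be a component of a singular fibre that meets $s_1$. The only fixed points of $\alpha$ on $E$ are $E\cap s_1$ and the node, so $s_2$ meets the other component. Contracting all the components that meet $s_2$ yields $\F_n$. The image of $s_2$ is disjoint from the negative section, so it has self-intersection $n$, and we have contracted $2n$ curves.
\end{proof}

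\begin{prop}\label{prop:inf}
Let $G=\Aut(X,\pi)$.
\begin{enumerate}
\item\label{inf:1} If $G$ is infinite and maximal and $X/B$ is a $G$-Mori fibre space, then $X$ is as in Theorem~\ref{thm:1}(\ref{1:inf}).
\item\label{inf:2} If $X$ is as in Theorem~\ref{thm:1}(\ref{1:inf}), then $X/B$ is a $G$-Mori fibre space without elementary transformations, and $X$ is not a del Pezzo surface.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{inf:1}) If there is no singular fibre, then $X_{\bk}\simeq\F_n$. If $n=0$, the group $\Aut(X)$ is larger than $G$. If $n=1$, so is the automorphism group of the surface obtained by contracting the $(-1)$-curve. Hence $n\geq2$.

Suppose that there are singular fibres. If there are at least three, the image of $G$ in $\Aut(B)$ is finite, so $N_0(X)$ is infinite. If there are at most two, we choose a negative section and contract over $\bk$ the components that do not meet it. This gives at most two points of $\F_m$, $m\geq1$, and they lie on a section disjoint from the negative one. So again $N_0(X)\neq\{1\}$. By Lemma~\ref{lem:exc}, $\pi$ is exceptional. It cannot have only two singular fibres, since $X$ would then be a del Pezzo surface of degree $6$ and $G\subsetneq\Aut(X)$.

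(\ref{inf:2}) The surface has a section of self-intersection at most $-2$. If $X_{\bk}\simeq\F_n$, the group is transitive on $B_{\bk}$ and has no finite orbit. If $\pi$ is exceptional, then $N(X)$ exchanges the components of all singular fibres and has no fixed point on a smooth fibre, whereas it would fix each base-point of an elementary transformation.
\end{proof}

\begin{rmk}\label{rmk:SZ}
Family (\ref{1:inf}) contains rational surfaces whose two negative sections are exchanged by $\Gamma$ although the generic fibre has a rational point. An example over $\R$ is given by $y^2+z^2=(x^2+1)(x^2+2)$. These forms have to be added to the two types listed in \cite[Theorem 1.1(6)]{SZ}.
\end{rmk}

\subsection{The kernel of a finite maximal group}

Suppose that $\car(\k)\neq2$. An involution $\tau\in\PGL_2(F)$ is \emph{split} if its fixed points are $F$-rational, that is, if its determinant is a square. Otherwise it fixes an irreducible double cover $C_\tau\to B_{\bk}$, which has at least two branch points.

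\begin{lem}\label{lem:branch}
Let $\car(\k)\neq2$ and let $\tau\in N(X)$ be a non-split involution. A point $b\in B(\bk)$ is a branch point of $C_\tau$ if and only if the fibre over $b$ is singular and $\tau$ exchanges its components.
\end{lem}

\begin{proof}
The fixed locus of $\tau$ is smooth. If $\tau$ exchanges the components, the node is its only fixed point in the fibre, so $b$ is a branch point. Otherwise we may assume, after contracting a component, that the fibre is smooth. Then $\tau\in\PGL_2(\Ol_b)$, its determinant is a unit, and $C_\tau$ is unramified over $b$.
\end{proof}

\begin{prop}\label{prop:kernel}
Let $G\subseteq\Aut(X,\pi)$ be a finite maximal algebraic subgroup and let $N=G(\bk)\cap N(X)$. Then $\car(\k)\neq2$, the group $N$ is isomorphic to $\Z/2$ or $(\Z/2)^2$, and none of its involutions is split.
\end{prop}

\begin{proof}
The group $\hG$ acts on $\PGL_2(F)$ by conjugation, with finite orbits. If $H\subset\PGL_2(F)$ is a finite $\hG$-invariant subgroup, then $G(\bk)H$ is a finite algebraic subgroup. By maximality,
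\begin{equation}\tag{$\ast$}\label{star}
\text{every finite $\hG$-invariant subgroup of $\PGL_2(F)$ is contained in $N$.}
\end{equation}
Let $p=\car(\k)$. We make four observations.

(a) \emph{$N$ is non-trivial.} Otherwise $\hG=\Gal(F/K)$ with $K=F^{\hG}$, and the generic fibre descends to a conic over $K$. Its automorphism group is $A^*/K^*$ for a quaternion algebra $A$, so it contains an involution. This involution commutes with $\hG$, contradicting (\ref{star}).

(b) \emph{If $p>0$, then $N$ has no non-trivial normal $p$-subgroup.} Otherwise let $U\subset\PGL_2(F)$ be the centraliser of the largest one. It is $\hG$-invariant and abelian of exponent $p$. It is infinite, because it contains $F[M]^*/F^*$ for a non-scalar matrix $M$. The $\hG$-orbit of an element of $U\setminus N$ generates a finite group, contradicting (\ref{star}).

(c) \emph{There is no $\hG$-invariant pair of points in $\p^1(F)$.} Otherwise the cyclic groups of order prime to $p$ fixing both points would all be $\hG$-invariant, contradicting (\ref{star}).

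(d) \emph{There is no $\hG$-invariant set $\Phi\subset\p^1(F)$ with $|\Phi|\geq3$ whose cross-ratios all lie in $\bk$.} Otherwise we choose a coordinate with $0,1,\infty\in\Phi$, so that $\Phi\subset\p^1(\bk)$. Every element of $\hG$ then sends three constant sections of $B_{\bk}\times\p^1$ to constant sections, so it acts biregularly on this surface. Hence $G$ is contained in the infinite automorphism group of a form of $\p^1\times\p^1$.

By (b), the preimage of $N$ in $\SL_2(\overline F)$ acts semisimply on $\overline F^2$. A semisimple representation of a finite group is defined over $\bk$. So $N$ is conjugate over $\overline F$ to a subgroup of $\PGL_2(\bk)$, and the fixed points of its non-trivial elements have cross-ratios in $\bk$.

Let $\Phi$ be the set of fixed points of the elements of $N$ of order at least $3$. A matrix representing such an element has eigenvalues $\lambda,\zeta\lambda$ with $\zeta\in\bk\setminus\{-1\}$. Its trace is $(1+\zeta)\lambda$, so $\lambda\in F$ and $\Phi\subset\p^1(F)$. The cases $|\Phi|=1$, $|\Phi|=2$ and $|\Phi|\geq3$ are excluded by (b), (c) and (d) respectively. Thus $N$ is an elementary abelian $2$-group. By (a) and (b) we have $p\neq2$, and $N$ has order $2$ or $4$.

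The determinant is multiplicative, so $N$ contains zero, one or three split involutions. The last two possibilities are excluded by applying (c) and (d) to the fixed points of these involutions.
\end{proof}

\begin{lem}\label{lem:notdp}
If $G\subseteq\Aut(X,\pi)$ is a finite maximal algebraic subgroup, then $X$ is not a del Pezzo surface.
\end{lem}

\begin{proof}
Otherwise $G=\Aut(X)$, so $K_X^2\leq5$ and $\Aut(X_{\bk})$ preserves the class of a fibre. By the facts recalled in \S\ref{sec:dp}, $X$ is a cubic surface. The line residual to the fibres is invariant, and its contraction is a del Pezzo surface $Y$ of degree $4$ on which $G$ has a fixed point. By maximality $G=\Aut(Y)$. Since $\car(\k)\neq2$ by Proposition~\ref{prop:kernel}, this contradicts Lemma~\ref{lem:dp}.
\end{proof}

\begin{lem}\label{lem:klein}
Let $\car(\k)\neq2$, let $\pi$ be a $(\Z/2)^2$-conic fibration and $G=\Aut(X,\pi)$. Then $G$ is finite, and $X/B$ is a $G$-Mori fibre space without elementary transformations.
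\end{lem}

\begin{proof}
The three fixed curves are distinct double covers of $B_{\bk}$, so together they have at least three branch points. Hence $G$ is finite.

The kernel of $\PGL_2(\Ol_b)\to\PGL_2(\bk)$ has no $2$-torsion. So $N(X)$ acts faithfully on each smooth fibre, hence without fixed points, and there is no elementary transformation. If $N(X)$ preserved the components of a singular fibre, contracting one of them would give a fixed point on a smooth fibre, which is impossible for the same reason.
\end{proof}

\section{Quaternionic conic fibrations}\label{sec:quat}

In this section $\car(\k)\neq2$. We fix a curve $B$ of genus $0$ and a finite algebraic group $G$ acting on $B$ with kernel $\langle\tau\rangle$ of order $2$. With $F=\bk(B)$ and $K=F^{\hG}$ we have $\Gal(F/K)=\hG/\langle\tau\rangle$. By Galois descent, a semi-linear representation of $\hG$ on which $\tau$ acts trivially has an invariant basis. For quaternion algebras, residues and corestriction we refer to \cite{GS}.

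\subsection{Binary forms and pure quaternions}

Let $W$ be as in Definition~\ref{def:triple}. If $W'$ is another such plane, then $\tau$ acts trivially on $\mathrm{Hom}_F(W,W')$. This space has an invariant basis and $K$ is infinite, so it contains an invariant isomorphism. Thus $W$ is unique up to isomorphism if it exists. Likewise, $D=\End_F(W)^{\hG}$ is a quaternion algebra over $K$.

An invariant generator of $\det W$ identifies $\Sym^2W$ with the endomorphisms of trace zero. It identifies $(\Sym^2W)^{\hG}$ with the pure quaternions of $D$, in such a way that $q^2=\disc(q)$. Here $\disc(ay^2+2byz+cz^2)=b^2-ac$ if $y\wedge z$ is the chosen generator. Two forms are orthogonal for $\disc$ if and only if they anticommute.

\begin{lem}\label{lem:dictionary}
Let $G$ act faithfully on a conic fibration $X/B$, compatibly with its action on $B$, and suppose that $\tau$ is non-split. Then the generic fibre is $\hG$-equivariantly isomorphic to the conic $w^2=q$ of a triple $(B,G,q)$. The conics of two triples $(B,G,q)$ and $(B,G,q')$ are equivariantly isomorphic over $F$ if and only if an equivariant isomorphism $W\to W'$ sends $q$ to $q'$.
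\end{lem}

\begin{proof}
Let $H$ be the space of anticanonical sections of the generic fibre. It is a semi-linear representation of $\hG$, on which $\PGL_2(F)$ acts by the adjoint representation. So $\tau$ has eigenvalues $1,-1,-1$, and $H=Fw\oplus W$ with $w$ invariant. The equation of the conic spans an invariant line in $\Sym^2H$. The elements of $wW$ are degenerate, so this line lies in $Fw^2\oplus\Sym^2W$. It has a unique generator of the form $w^2-q$, and $q$ is invariant. The fixed points of $\tau$ are given by $w=q=0$, so $\disc(q)$ is not a square in $F$.

Conversely, for the conic of a triple, $H$ is the tensor product of $Fw\oplus W$ with a line. Comparing eigenvalues shows that $\tau$ acts trivially on this line, so it has an invariant generator and $H\simeq Fw\oplus W$. An equivariant isomorphism of two such conics is therefore given by $w\mapsto cw$ with $c\in K^*$ and by an equivariant isomorphism $a\colon W\to W'$. Then $c^{-1}a$ sends $q$ to $q'$.
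\end{proof}

\begin{lem}\label{lem:primitive}
Let $(B,G,q)$ be a triple and $f=\disc(q)\in K^*$. The following are equivalent:
\begin{enumerate}
\item\label{pr:1} the triple is not primitive;
\item\label{pr:2} $\tau$ lies in a $\hG$-invariant group $(\Z/2)^2$ of automorphisms of the conic $w^2=q$ over $F$;
\item\label{pr:3} $D\simeq(f,\chi)$ for some $\chi\in K^*\cap F^{*2}$.
\end{enumerate}
These conditions hold if $D$ is split, and in particular if $W$ contains a $\hG$-invariant line.
\end{lem}

\begin{proof}
A decomposition of $W$ as in Definition~\ref{def:triple} yields the group of sign changes of $\ell_1,\ell_2$. Conversely, a group $(\Z/2)^2\subset\PGL_2(F)$ acts on the adjoint representation by its three non-trivial characters. If it contains $\tau$, it splits $W$ into two lines in which $q$ is diagonal. Hence (\ref{pr:1}) and (\ref{pr:2}) are equivalent.

Invariant pairs of distinct lines $F\ell_1,F\ell_2$ correspond to invariant lines $F\ell_1\ell_2\subset\Sym^2W$. These are the lines spanned by the invariant forms $q'$ with $\disc(q')\in K^*\cap F^{*2}$. Moreover, $q\in F\ell_1^2+F\ell_2^2$ if and only if $q$ and $q'$ are orthogonal, and in that case $D\simeq(f,\disc(q'))$. Conversely, if $D\simeq(f,\chi)$, the Skolem--Noether theorem gives a pure quaternion $q'$ of square $\chi$ that anticommutes with $q$. Hence (\ref{pr:1}) and (\ref{pr:3}) are equivalent.

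If $D$ is split, we take $\chi=1$. If $F\ell$ is an invariant line, then $F\ell^2$ contains a non-zero invariant form. It is nilpotent in $D$, so $D$ is split.
\end{proof}

\subsection{The models of a primitive triple}

Let $\pi\colon X\to B$ be a model of a primitive triple. We write $r=8-K_X^2$ for the number of singular fibres, $\mathsf f$ for the class of a fibre, $C=C_\tau$, and $\mathsf g$ for the genus of $C$. By Lemma~\ref{lem:branch} we have $r\geq2\mathsf g+2$.

\begin{lem}\label{lem:numerics}
We have $C\sim-K_X+(\mathsf g-1)\mathsf f$, and $r+\mathsf g$ is odd. Over $\bk$, the eigenspaces of $\tau$ give a decomposition
\[
\pi_*\Ol(-K_X)\simeq\Ol(1-\mathsf g)\oplus\Ol(a)^{\oplus2},\qquad 2a=5-r+\mathsf g.
\]
\end{lem}

\begin{proof}
Write $\pi_*\Ol(-K_X)=\mathcal L\oplus\mathcal W$, where $\mathcal L$ and $\mathcal W$ have generic fibres $Fw$ and $W$. The zero divisor of $\pi^*\mathcal L\to\Ol(-K_X)$ is $\hG$-invariant and its horizontal part is $C$. It contains no whole fibre, because $\mathcal L$ is a subbundle. As $\hG$ exchanges the components of each singular fibre, it has no vertical part at all. Thus $C\sim-K_X-\deg(\mathcal L)\mathsf f$, and adjunction gives $\deg(\mathcal L)=1-\mathsf g$.

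By Riemann--Roch, $\chi(-K_X)=K_X^2+1$. So $\pi_*\Ol(-K_X)$ has degree $K_X^2-2$, and $\deg(\mathcal W)=5-r+\mathsf g$. If $\mathcal W\simeq\Ol(a)\oplus\Ol(b)$ with $a>b$, the subbundle $\Ol(a)$ would be $\hG$-invariant, contradicting Lemma~\ref{lem:primitive}.
\end{proof}

\begin{prop}\label{prop:seven}
A model $X$ of a primitive triple is a del Pezzo surface if and only if $r\leq6$.
\end{prop}

\begin{proof}
We work over $\bk$. If $r\geq8$, then $K_X^2\leq0$. By Lemma~\ref{lem:numerics}, the remaining possibilities for $(\mathsf g,r)$ are
\[
(0,3),\quad(0,5),\quad(0,7),\quad(1,4),\quad(1,6),\quad(2,7).
\]

Suppose that $\mathsf g=0$. Then $-K_X\sim C+\mathsf f$ is positive on every horizontal curve other than $C$, and it is positive on the components of the fibres. Since $-K_X\cdot C=6-r$, it is ample for $r=3,5$ and not for $r=7$.

Suppose that $(\mathsf g,r)=(2,7)$. Then $H^0(-K_X)=H^0(\mathcal W)$, so $\tau$ acts trivially on the pencil $|-K_X|$. The curve $C$ has six branch points, so by Lemma~\ref{lem:branch} there is a singular fibre $E_1+E_2$ whose components are preserved by $\tau$. If $X$ were a del Pezzo surface of degree $1$, the pencil would map each $E_i$ isomorphically to $\p^1$. Then $\tau$ would fix $E_1\cup E_2$ pointwise, but its fixed locus is smooth.

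Suppose that $\mathsf g=1$. Then $|-K_X|$ has no base-points by Lemma~\ref{lem:numerics}, and $K_X^2>0$. We have to exclude an irreducible curve $Z$ with $K_X\cdot Z=0$. Such a curve is horizontal.

If $r=4$, then $a=1$, so $W$ has a basis $y,z$ consisting of sections of $-K_X-\mathsf f$. Both vanish on $Z$. This is impossible, because the conic $w^2=q(y,z)$ has no point with $y=z=0$.

If $r=6$, then $\pi_*\Ol(-K_X)$ is trivial, so $X_{\bk}$ is a divisor in $\p^2\times\p^1$. Its discriminant is reduced of degree $6$, so its bidegree is $(2,2)$ and the coefficient of $w^2$ has two distinct roots. In suitable coordinates on $\p^1$, the equation is
\[
x_0x_1w^2=x_0^2\,q_0(y,z)+x_0x_1\,q_1(y,z)+x_1^2\,q_2(y,z),
\]
where $q_0,q_1,q_2\in\bk[y,z]$ and $q_0,q_2$ are non-degenerate. The pair $\{\bk q_0,\bk q_2\}$ and the span $V$ of $q_0,q_1,q_2$ over $\bk$ are $\hG$-invariant. The curve $Z$ is contracted by the projection to $\p^2$, so $q_0$ and $q_2$ have a common linear factor.

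If they have only one, it spans an invariant line of $W$, contradicting Lemma~\ref{lem:primitive}. Otherwise they are proportional. Then $\dim V=2$, since $\tau$ is non-split. The orthogonal of $V$ for $\disc$ is an invariant line, spanned by a form $q'\in\bk[y,z]$ orthogonal to $q$. Either $q'=\ell^2$, and $F\ell$ is invariant, or $q'=\ell_1\ell_2$ with $\ell_1,\ell_2$ independent, and $q\in F\ell_1^2+F\ell_2^2$. In both cases the triple is not primitive.
\end{proof}

\begin{prop}\label{prop:quat}
Let $X$ be a model of a triple $(B,G,q)$. Then $G$ is a maximal algebraic subgroup of $\Bir_\k(X)$ if and only if the triple is primitive and saturated and $X$ has at least seven singular fibres.
\end{prop}

\begin{proof}
Suppose that $G$ is maximal. The triple is primitive by (\ref{star}) and Lemma~\ref{lem:primitive}. It is saturated, since a larger triple would define a larger finite algebraic subgroup. There are at least seven singular fibres by Lemma~\ref{lem:notdp} and Proposition~\ref{prop:seven}.

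Conversely, assume these three conditions and let $G'\supseteq G$ be an algebraic subgroup. Elementary transformations change neither the triple nor the number of singular fibres. By Proposition~\ref{prop:seven} and Lemma~\ref{lem:over}(\ref{over:2}), the group $G'$ acts on a conic fibration $X'/B$ with the same generic fibre as $X$ and at least seven singular fibres.

By Lemma~\ref{lem:branch}, $\tau$ exchanges the components of some fibre of $X'$. If $N_0(X')\neq\{1\}$, then $X'$ is exceptional by Lemma~\ref{lem:exc}. The unique involution of $N_0(X')\simeq\bk^*$ then commutes with $\hG$, and together with $\tau$ it generates an invariant group $(\Z/2)^2$. This contradicts Lemma~\ref{lem:primitive}. So $N(X')$ is an elementary abelian $2$-group, of order at most $4$. It is $\hG$-invariant, so $N(X')=\langle\tau\rangle$ by the same lemma.

The image of $G'$ in $\Aut(B)$ preserves a finite set of at least seven points. Hence $G'$ is finite, and it acts on $B$ with kernel $\langle\tau\rangle$. By Lemma~\ref{lem:dictionary} it comes from a triple $(B,G',q')$ whose restriction to $G$ is isomorphic to $(B,G,q)$. The latter is saturated, so $G'=G$.
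\end{proof}

\section{The proof of Theorem~\ref{thm:1}}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We first check that the listed groups are maximal. For (\ref{1:dp}) this follows from Lemma~\ref{lem:dp} and Lemma~\ref{lem:over}(\ref{over:1}). For (\ref{1:inf}) and (\ref{1:klein}) it follows from Proposition~\ref{prop:inf}(\ref{inf:2}), Lemma~\ref{lem:klein} and Lemma~\ref{lem:over}(\ref{over:3}). For (\ref{1:quat}) it is Proposition~\ref{prop:quat}.

Now let $G$ be maximal, and let $X/B$ be a $G$-Mori fibre space given by Proposition~\ref{prop:mmp}.

Suppose that $B$ is a curve, so that $G=\Aut(X,\pi)$. If $G$ is infinite, we are in case (\ref{1:inf}) by Proposition~\ref{prop:inf}(\ref{inf:1}). If $G$ is finite, Proposition~\ref{prop:kernel} shows that $\car(\k)\neq2$ and that $N(X)$ is $(\Z/2)^2$ or $\Z/2$, with non-split involutions. The first possibility is case (\ref{1:klein}), by Lemma~\ref{lem:notdp}. The second is case (\ref{1:quat}), by Lemma~\ref{lem:dictionary} and Proposition~\ref{prop:quat}.

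Suppose that $B$ is a point, so that $G=\Aut(X)$. The surface $X_{\bk}$ is neither $\F_1$ nor of degree $7$, since these surfaces have an invariant $(-1)$-curve. If $K_X^2\in\{4,5\}$, then $\car(\k)\neq2$ by Lemma~\ref{lem:dp2} and Proposition~\ref{prop:kernel}. Finally, let $K_X^2=3$ and suppose that $X$ has a del Pezzo blow-up $Y$. Then $G\subseteq\Aut(Y)$ preserves the exceptional divisor, while the Geiser or Bertini involution of $Y$ does not. This contradicts maximality. So we are in case (\ref{1:dp}).
\end{proof}

\section{The maximal subgroups up to conjugacy}

An isomorphism of triples consists of compatible isomorphisms of the curves, of the groups and of the planes $W$, sending one form to the other.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
In the families (\ref{1:dp})--(\ref{1:klein}), we have verified the hypotheses of Lemma~\ref{lem:over}(\ref{over:1}) or (\ref{over:3}), so $X$ is $G$-birationally superrigid. A birational map conjugating $G$ to another group of the list is therefore an isomorphism of Mori fibre spaces. Conversely, such an isomorphism conjugates the automorphism groups.

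In family (\ref{1:quat}), Proposition~\ref{prop:seven} and Lemma~\ref{lem:over}(\ref{over:2}) show that equivariant birational maps to $G$-Mori fibre spaces preserve the fibration. By Lemma~\ref{lem:dictionary}, two such groups are conjugate if and only if their triples are isomorphic.

It remains to see that $X$ is not superrigid in family (\ref{1:quat}). For $c\in K$, the quaternion $(c+q)(c-q)^{-1}$ has norm $1$ and preserves $q$. It defines a $G$-equivariant birational self-map of $X$ over $B$, and distinct values of $c$ give distinct maps. There are infinitely many of them, while $\Aut(X,\pi)=G$ is finite.

The families are distinguished by the dimension of $B$ and by the group $N(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Apart from (\ref{1:3}) and (\ref{1:quat}), the conditions in Theorem~\ref{thm:1} depend only on $X_{\bk}$ and its fibration. Over $\bk$ the algebra $D$ of a triple is split by Tsen's theorem, so the group is not maximal by Lemma~\ref{lem:primitive} and Proposition~\ref{prop:quat}. The second claim can be read off from Theorem~\ref{thm:1}.
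\end{proof}

\section{Quaternionic subgroups of the plane Cremona group}

\subsection{A transformation of order four}

Let $\car(\k)\neq2$, and suppose that $\k$ is neither quadratically closed nor Euclidean. If $\k^*=\pm\k^{*2}$, then $-1$ is not a square, and some sum of two squares is not a square. So we can make at least one of the following choices:
\begin{itemize}
\item[(A)] $\eta=1$, where $-1$ is not a square, and $e=1+r_0^2$ is a non-square with $r_0\in\k$;
\item[(B)] $\eta=e$, where neither $e$ nor $-e$ is a square.
\end{itemize}
In both cases $e$ and $-\eta$ are non-squares.

On the affine plane with coordinates $s_1,s_2$, consider the functions
\[
x=s_1^2-es_2^2,\qquad\xi=s_1+\sqrt e\,s_2,\qquad u=\sqrt\eta\,x,\qquad t=x^2.
\]
The function $x$ defines a pencil of conics over $B=\p^1$. Its generic fibre has Brauer class $(e,x)$ over $\k(x)$, and $\xi$ is a coordinate on it over $F=\bk(x)$. An element of $\Gamma$ that changes the sign of $\sqrt e$ sends $\xi$ to $x/\xi$. We write $h\mapsto\bar h$ for the $\bk$-automorphism $x\mapsto-x$ of $F$.

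For $a\in\k[u]$ put
\[
P=-\frac{(1+\eta)\,a\bar a}{4u},\qquad c=1+\sqrt e\,P,\qquad n=\eta a^2+u(1-eP^2).
\]
Then $\bar P=-P$ and $\bar c=1-\sqrt e\,P$. We define
\[
M=\begin{pmatrix}a&-\lambda x\bar c\\ c&\lambda a\end{pmatrix}\ \text{ with }\lambda=r_0+\sqrt e\ \text{ in case (A)},
\qquad
M=\begin{pmatrix}a&-x\bar c\\ c&\sqrt e\,a\end{pmatrix}\ \text{ in case (B)}.
\]
The determinant of $M$ is $\lambda n$ in case (A) and $n/\sqrt e$ in case (B). If $n\neq0$, let $g$ be the $\bk$-automorphism of $\bk(x,\xi)$ given by $x\mapsto-x$ and $\xi\mapsto M\cdot\xi$, where $M$ acts as a M\"obius transformation.

\begin{lem}\label{lem:g}
For every $m\geq1$ we can choose $a$ such that the following hold.
\begin{enumerate}
\item\label{g:1} The map $g$ has order $4$. An element of $\Gamma$ commutes with $g$ if it fixes $\sqrt\eta$, and conjugates $g$ to $g^{-1}$ otherwise.
\item\label{g:2} The involution $\tau=g^2$ is non-split, and $C_\tau$ has at least $2m$ branch points, among which are the two points with $t=\eta$.
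\end{enumerate}
\end{lem}

\begin{proof}
We choose non-zero closed points $p_1,\dots,p_m$ of $\operatorname{Spec}\k[u]$ such that $-u/\eta$ is a square in each residue field, the $2m$ points $p_i,\bar p_i$ are distinct, and $p_1$ is the point $u=-\eta$. If $\k$ is infinite we can take rational points. If $\k$ is finite we can take points $u=-\eta v^2$, with elements $v$ of distinct odd degrees.

By the Chinese remainder theorem there is $a\in\k[u]$ that vanishes at each $\bar p_i$ and such that $\eta a^2+u$ has a simple zero at each $p_i$. Then $P$ vanishes at $p_i$ and $\bar p_i$. So $n$ has a simple zero at $p_i$ and does not vanish at $\bar p_i$.

The map $g^2$ fixes $x$ and acts on $\xi$ by the matrix $\bar MM$. We have $c^2-\bar c^2=4\sqrt e\,P$, and $1+\lambda^2=2\sqrt e\,\lambda$ in case (A). The trace of $\bar MM$ is therefore
\[
2\sqrt e\,\lambda\,(a\bar a+2uP)=0\ \text{ in case (A)},\qquad(1+e)\,a\bar a+4uP=0\ \text{ in case (B)}.
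\]
Hence $g^2$ is an involution. Its determinant is a constant multiple of $n\bar n$, which has simple zeros at all the $p_i$ and $\bar p_i$. This proves (\ref{g:2}).

The map $g$ is defined over $\k(\sqrt e)$. Let $\sigma$ generate $\Gal(\k(\sqrt e)/\k)$. We have
\[
g\sigma(\xi)=g(x/\xi)=-\frac{x}{M\cdot\xi}.
\]
In case (A), $\sigma(\lambda)=-\lambda^{-1}$ and $\sigma(c)=\bar c$, so
\[
\sigma g(\xi)=\frac{ax+\lambda^{-1}xc\,\xi}{\bar cx-\lambda^{-1}a\,\xi}=-x\,\frac{c\xi+\lambda a}{a\xi-\lambda x\bar c}=g\sigma(\xi).
\]
In case (B), $\theta=g\sigma$ fixes $u$, changes the signs of $x$ and $\sqrt e$, and exchanges $c$ and $\bar c$. It acts on $\xi$ by the matrix
\[
M'=\begin{pmatrix}-xc&-ua\\ a&-x\bar c\end{pmatrix},
\]
and $-\theta(M')$ is the adjugate of $M'$. So $\theta^2=1$, that is, $\sigma g\sigma^{-1}=g^{-1}$.
\end{proof}

Thus $g$ generates an algebraic subgroup $G$ of $\Bir_\k(\p^2)$ of order $4$, and $K=\k(t)$. By Lemma~\ref{lem:dictionary} it comes from a triple $(B,G,q)$.

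\begin{lem}\label{lem:gprimitive}
The triple $(B,G,q)$ is primitive.
\end{lem}

\begin{proof}
As $W$ is unique up to isomorphism, we can take $W=Fy\oplus Fz$, where $\Gamma$ fixes $y,z$ and
\[
g(y)=-\sqrt\eta\,z,\qquad g(z)=y/\sqrt\eta.
\]
Then $y\wedge z$ is invariant, and the invariant forms are
\[
[\alpha,\beta,\gamma]=\alpha(y^2+\eta z^2)+x\beta(y^2-\eta z^2)+2x\gamma\,yz,\qquad\alpha,\beta,\gamma\in K.
\]
Such a form has discriminant $-\eta\alpha^2+\eta t\beta^2+t\gamma^2$. Hence $D\simeq(-\eta,t)$. This algebra is not split, since its residue at $t=0$ is $-\eta$.

Write $q=[\alpha,\beta,\gamma]$, $f=\disc(q)$ and $h=\alpha+x\beta$. We have $h\neq0$, because $f$ is not a square in $F$. The form $[t\beta,\alpha,0]$ is orthogonal to $q$ and has discriminant $\eta t\,h\bar h$. In the Brauer group of $K$, this gives
\[
D=(f,\eta t)+(f,h\bar h).
\]
Over $\k(x)$, the form $q$ represents $h$, so the conic $w^2=q$ has class $(f,h)$. This conic is the generic fibre of our pencil, so $(f,h)=(e,x)$. Taking the corestriction from $\k(x)$ to $K$ yields $(f,h\bar h)=(e,-t)$, which is non-zero because $e$ is not a square. We conclude that
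\[
D\neq(f,1)\qquad\text{and}\qquad D\neq(f,\eta t).
\]

Suppose that $D=(f,\chi)$ with $\chi\in K^*\cap F^{*2}$. Up to a square, $\chi$ lies in $\k^*$ or in $\k^*t$. By Lemma~\ref{lem:g}(\ref{g:2}), $f$ has odd valuation at the rational point $t=\eta$, where $D$ is unramified. So $\chi(\eta)$ is a square in $\k$, and $\chi$ equals $1$ or $\eta t$ up to a square. We have just excluded both. The claim follows from Lemma~\ref{lem:primitive}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:3}}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
(\ref{3:1}) Take $m\geq4$ in Lemma~\ref{lem:g}. For any triple $(B,G',q)$ extending $(B,G,q)$, the group $G'/\langle\tau\rangle$ lies in the finite stabiliser of the branch locus of $C_\tau$. So we can choose such a triple with $G'$ of largest order, and it is saturated. It is primitive by Lemma~\ref{lem:gprimitive}, since $G\subseteq G'$. Its models are birational to the plane, and they have at least $2m\geq8$ singular fibres by Lemma~\ref{lem:branch}. Hence $G'$ is a quaternionic maximal algebraic subgroup of $\Bir_\k(\p^2)$, and $C_\tau$ has genus at least $m-1$.

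(\ref{3:2}) If $\k=\bk$, then $D$ is split by Tsen's theorem. Let $\k=\R$, let $(B,G,q)$ be a triple and $f=\disc(q)$. The finite group $\Lambda=\Gal(F/K)$ acts on the sphere $B(\C)$ and is conjugate to a subgroup of $\mathrm O(3)$. For a reflection $\rho\in\Lambda$, put $\psi(\rho)=-1$ if its lifts to $\hG$ have order $4$, and $\psi(\rho)=1$ otherwise. The reflections generate a Coxeter group, and $\Lambda$ is its semidirect product with the stabiliser of a chamber. Since $\psi$ is invariant under conjugation, it extends to a character $\Lambda\to\{\pm1\}$. Let $\chi\in K^*\cap F^{*2}$ correspond to this character.

Let $R$ be a real closure of $K$ and embed $F$ in $R(\sqrt{-1})$. Conjugation restricts to an involution $\rho\in\Lambda$ with formally real fixed field, so $\rho$ is a reflection. A lift of $\rho$ acts on $W\otimes_FR(\sqrt{-1})$ by an antilinear map with square $\psi(\rho)$, and $D\otimes_KR$ is the commutant of this map. So $D\otimes_KR$ is non-split if and only if $\psi(\rho)=-1$, that is, if and only if $\chi<0$ in $R$. In that case also $f<0$ in $R$, because $K(\sqrt f)$ splits $D$. Thus $D$ and $(f,\chi)$ are split by the same real closures.

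By Witt's theorem \cite{Witt}, a Brauer class over the function field of a real curve is zero if it is split by every real closure. Hence $D\simeq(f,\chi)$, and the triple is not primitive by Lemma~\ref{lem:primitive}.
\end{proof}

\begin{thebibliography}{CTZ26}

\bibitem[Bla09]{Blanc} J. Blanc, \emph{Sous-groupes alg\'ebriques du groupe de Cremona}, Transform. Groups \textbf{14} (2009), 249--285.

\bibitem[Bla11]{BlancCyclic} J. Blanc, \emph{Elements and cyclic subgroups of finite order of the Cremona group}, Comment. Math. Helv. \textbf{86} (2011), 469--497.

\bibitem[CTZ26]{CTZ} I. Cheltsov, Yu. Tschinkel and Zh. Zhang, \emph{Birational geometry of actions on del Pezzo surfaces}, arXiv:2604.20425.

\bibitem[Dol12]{Dolgachev} I. Dolgachev, \emph{Classical algebraic geometry. A modern view}, Cambridge University Press, 2012.

\bibitem[DD19]{DD} I. Dolgachev and A. Duncan, \emph{Automorphisms of cubic surfaces in positive characteristic}, Izv. Math. \textbf{83} (2019), arXiv:1712.01167.

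\bibitem[DI09]{DI} I. Dolgachev and V. Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, in: Algebra, arithmetic, and geometry, Vol.~I, Progr. Math. \textbf{269}, Birkh\"auser, 2009, 443--548.

\bibitem[DM22]{DM} I. Dolgachev and G. Martin, \emph{Automorphisms of del Pezzo surfaces in characteristic $2$}, arXiv:2209.09082.

\bibitem[Fon21]{Fong} P. Fong, \emph{Algebraic subgroups of the group of birational transformations of ruled surfaces}, arXiv:2111.09697.

\bibitem[GS06]{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Isk79]{Isk79} V. Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 19--43.

\bibitem[Isk96]{Isk96} V. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys \textbf{51} (1996), 585--652.

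\bibitem[RZ18]{RZ} M.\,F. Robayo and S. Zimmermann, \emph{Infinite algebraic subgroups of the real Cremona group}, Osaka J. Math. \textbf{55} (2018), 681--712.

\bibitem[SZ21]{SZ} J. Schneider and S. Zimmermann, \emph{Algebraic subgroups of the plane Cremona group over a perfect field}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Art.~14; corrigendum 2023.

\bibitem[Ser09]{Serre} J.-P. Serre, \emph{A Minkowski-style bound for the orders of the finite subgroups of the Cremona group of rank $2$ over an arbitrary field}, Mosc. Math. J. \textbf{9} (2009), arXiv:0903.0514.

\bibitem[STV26]{STV} C. Shramov, A. Trepalin and A. Vikulova, \emph{Birational automorphisms of del Pezzo surfaces without points}, arXiv:2612.33506.

\bibitem[Wit34]{Witt} E. Witt, \emph{Zerlegung reeller algebraischer Funktionen in Quadrate. Schiefk\"orper \"uber reellem Funktionenk\"orper}, J. Reine Angew. Math. \textbf{171} (1934), 4--11.

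\end{thebibliography}

\end{document}
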